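\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\renewcommand{\thesubsection}{\arabic{section}\alph{subsection}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{properties}[theorem]{Properties}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bC}{\mathbb C}
\newcommand{\bF}{\mathbb F}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\cO}{\mathcal O}
\newcommand{\vac}{\mathbf 1}

\begin{document}
\title[Affine Weyl modules in large characteristic]{Weyl modules over affine Lie algebras\\ in large characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It has been conjectured that the integrable highest weight modules of a given level over an affine Lie algebra remain irreducible modulo all sufficiently large primes. We disprove this in every untwisted type. For $\widehat{\mathfrak{sl}}_2$, every such module of level $\ell$ becomes reducible modulo every prime $p>\ell+2$ with $p\not\equiv\pm1$ mod $\ell+2$. The singular vectors come from $p$-th powers of Sugawara operators. We show that they are nonzero by means of the $p$-curvature of the Knizhnik--Zamolodchikov connection.
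\end{abstract}
\maketitle

\section{Introduction}
A finite-dimensional irreducible representation of a simple Lie algebra stays irreducible when reduced modulo a large prime. This paper is about the corresponding question for affine Lie algebras. Section \ref{subsec:setup} recalls what is known and what has been conjectured, and Section \ref{subsec:new} states our results.

\subsection{The setup}\label{subsec:setup}
Let $\g$ be a split simple Lie algebra over $\bQ$, with a Chevalley basis. Write $\theta$ for the highest root and $h^\vee$ for the dual Coxeter number, and normalize the invariant form by $(\theta,\theta)=2$. The untwisted affine algebra $\hat\g$ is a central extension of $\g[t^{\pm1}]$. Its Chevalley generators $e_i,f_i$ are those of $\g$, together with $e_0=f_\theta t$ and $f_0=e_\theta t^{-1}$. Fix a positive integer $\ell$, the level, and set
\begin{equation}
\kappa=\ell+h^\vee .
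\end{equation}
Each dominant weight $\lambda$ of $\g$ with $\langle\lambda,\theta^\vee\rangle\leq\ell$ determines an irreducible integrable $\hat\g$-module $V(\lambda)$ of level $\ell$, with highest weight vector $v_\lambda$. We grade it so that $v_\lambda$ has degree $0$, and $\g t^{-1}$ raises the degree by $1$. For the vacuum module $V(0)$, write $\vac=v_0$.

Let $U_{\bZ}$ be the ring generated by the divided powers $e_i^{(k)}=e_i^k/k!$ and $f_i^{(k)}=f_i^k/k!$. The \emph{Weyl module} in characteristic $p$ is the graded $U_{\bZ}$-module
\begin{equation}
V(\lambda)_p=\bF_p\otimes V(\lambda)_{\bZ},\qquad V(\lambda)_{\bZ}=U_{\bZ}v_\lambda .
\end{equation}
It is irreducible exactly when the Weyl--Kac formula gives the character of the simple module of that highest weight in characteristic $p$. By a \emph{singular vector} we mean a homogeneous vector of positive degree which is killed by all $e_i^{(k)}$, $k>0$. A nonzero singular vector generates a proper submodule.

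The Shapovalov form on each weight space is degenerate modulo only finitely many primes. There are infinitely many weight spaces, however, so this does not decide irreducibility for any $p$. For the basic representation the answer is known.

\begin{theorem}\cite{dkk,chari-jing,bk02}\label{th:level-one}
Let $\g$ be simply-laced, and $\ell=1$. Then $V(0)_p$ is irreducible whenever $p$ does not divide the determinant of the Cartan matrix of $\g$.
\end{theorem}

At higher level, Lai \cite{lai} constructed homomorphisms between Weyl modules, and used them to find many reducible ones. The following conjecture, due to W.~Wang, is recorded in that paper.

\begin{conjecture}\label{th:conjecture}
Given $\g$ and $\ell$, all Weyl modules of level $\ell$ are irreducible if $p$ is sufficiently large.
\end{conjecture}

\subsection{New results}\label{subsec:new}
We show that the conjecture is false for every $\g$. The statement is simplest in rank one.

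\begin{theorem}\label{th:sl2} (Proved in Section \ref{subsec:weights})
Let $\g=\mathfrak{sl}_2$, and let $p>\ell+2$ be a prime with $p\not\equiv\pm1$ mod $\ell+2$. Then every Weyl module of level $\ell$ is reducible.
\end{theorem}

There are infinitely many such primes unless $\ell\in\{1,2,4\}$. For general $\g$, set $\ell_0=2$ in type $A$, $\ell_0=5$ in type $E_8$, and $\ell_0=3$ otherwise.

\begin{theorem}\label{th:general} (Proved in Section \ref{subsec:weights})
(i) Suppose that $\ell\geq\ell_0$ and $\kappa\notin\{4,6,10\}$. Then $V(0)_p$ has infinite length for all $p$ in a set of primes of positive density.

(ii) Suppose that $\g$ is not of type $E_8$, $F_4$ or $G_2$, and that $\ell>h^\vee$. Then $V(0)_p$ has infinite length for every prime $p>\kappa$ with $p\not\equiv\pm1$ mod $\kappa$.
\end{theorem}

Both theorems come from explicit singular vectors, written in terms of the Sugawara operators $L_n$. Fix a simple root $\alpha$ of $\g$, with fundamental weight $\omega$, and put
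\begin{equation}
N=2\kappa/(\alpha,\alpha)\in\{\kappa,2\kappa,3\kappa\}.
\end{equation}
Denote by $[x]\in\{0,\dots,N-1\}$ the residue of an integer $x$ mod $N$.

\begin{theorem}\label{th:singular} (Proved in Section \ref{subsec:singular})
Let $\ell\geq2$, let $p>\kappa$ be a prime, and let $r$ be its inverse mod $N$. Take a dominant weight $\lambda$ with $a_1=\langle\lambda,\alpha^\vee\rangle>0$. Suppose that there are integers $a_2,a_3>0$ such that
\begin{gather}
\label{eq:level}
2k-\langle\alpha,\theta^\vee\rangle\leq2\ell+1,\quad\text{where } k=\langle\lambda+(a_2+a_3)\omega,\theta^\vee\rangle;\\
\label{eq:residues}
N<[ra_1]+[ra_2]+[ra_3]<2N.
\end{gather}
Then the following hold.

(i) $L_{-1}^pv_\lambda$ is a nonzero singular vector in $V(\lambda)_p$.

(ii) For every $n\geq2$ prime to $p$, $L_{-n}^p\vac$ is a nonzero singular vector in $V(0)_p$.
\end{theorem}

Condition \eqref{eq:level} says that $k\leq\ell$, or else that $k=\ell+1$ and $\alpha$ is joined to the affine node of the Dynkin diagram. The smallest examples are $\mathfrak{sl}_2$ at level $3$ and $\mathfrak{sl}_3$ at level $2$. Both have $N=5$. With $\lambda=\omega$ and $a_2=a_3=1$, the theorem applies to all primes $p>5$ such that $p\equiv\pm2$ mod $5$. Our singular vectors have degree at least $p$, so for large $p$ they cannot be seen in a computation of bounded degree.

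It is not hard to see that these vectors are singular; compare the central elements of modular Virasoro vertex algebras in \cite{jlm}. The difficulty is to show that they are not divisible by $p$ in a lattice which is closed under all divided powers. For this, we map that lattice to a space of coinvariants on the projective line. There, $L_{-1}$ turns into the Knizhnik--Zamolodchikov (KZ) connection \cite{kz}, and $L_{-1}^p$ into its $p$-curvature (Proposition \ref{th:p-curvature}). On a suitable rank two piece the connection is hypergeometric, and \eqref{eq:residues} makes its $p$-curvature nonzero. The KZ equations in characteristic $p$ have previously been studied for their own sake, for instance in \cite{sv,ev}.

In type $A$, Shapovalov determinants are Cartan determinants of Hecke algebras. Let $\mathcal H_n$ be the Ariki--Koike algebra over $\bC$ on generators $T_0,\dots,T_{n-1}$, whose Hecke parameter is a primitive $e$-th root of unity ($e\geq2$), and whose cyclotomic relation is $(T_0-1)^\ell=0$. For $\ell=1$, its Cartan determinant is a power of $e$ \cite{bk02}. At higher level, infinitely many primes appear as $n$ varies.

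\begin{corollary}\label{th:hecke} (Proved in Section \ref{subsec:weights})
Let $\ell>e$. Every prime $p>e+\ell$ with $p\not\equiv\pm1$ mod $e+\ell$ divides the determinant of the Cartan matrix of $\mathcal H_{2ep}$.
\end{corollary}

\begin{remark}
If $p\equiv\pm1$ mod $N$, then \eqref{eq:level} and \eqref{eq:residues} cannot both hold. We do not decide irreducibility for primes or levels outside the stated ranges. In particular, the converse of Theorem \ref{th:sl2} is left open.
\end{remark}

\emph{Structure of the paper.} Section \ref{sec:sugawara} constructs the singular vectors, and reduces part (ii) of Theorem \ref{th:singular} to part (i). Section \ref{sec:p-curvature} contains a computation with a differential equation in characteristic $p$. Section \ref{sec:apply} connects the two, and completes the proofs.

\section{Sugawara operators}\label{sec:sugawara}
Here we show that $p$-th powers of Sugawara operators are endomorphisms of Weyl modules (Lemma \ref{th:commute}), and compare their actions on different modules (Proposition \ref{th:vacuum}). For the rest of the paper,
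\begin{equation}
\ell\geq2,\qquad p>\kappa,\qquad R=\bZ_{(p)}.
\end{equation}
In particular $p\geq5$. We write $V(\lambda)_R=R\otimes V(\lambda)_{\bZ}$, and $x_m=xt^m$ for $x\in\g$. A root vector always means an element of the Chevalley basis.

\subsection{Basic properties}
We use the following standard facts.

\begin{properties}\label{th:properties}
(i) $V(\lambda)_R$ is spanned by the monomials $f_{i_1}^{(k_1)}\cdots f_{i_s}^{(k_s)}v_\lambda$. It is preserved by $x_m^{(k)}$, for every root vector $x$ and all $m\in\bZ$, $k\geq0$ \cite{garland}. Its degree zero part is the Weyl lattice in the irreducible $\g$-module of highest weight $\lambda$.

(ii) Let $\tilde V(\lambda)$ be the generalized Verma module of level $\ell$ induced from that $\g$-module. The kernel of $\tilde V(\lambda)\to V(\lambda)$ is $U(\g[t^{-1}])f_0^sv_\lambda$, where $s=\ell+1-\langle\lambda,\theta^\vee\rangle$ \cite[Chapter 10]{kac}.

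(iii) Take dual bases $(x^a)$, $(\bar x^a)$ of $\g$. The Sugawara operators
\begin{equation}\label{eq:sugawara}
L_n=\frac1{2\kappa}\sum_{a}\sum_{m\in\bZ}{:}x^a_m\bar x^a_{n-m}{:}
\end{equation}
act on $\tilde V(\lambda)$ and $V(\lambda)$, lower the degree by $n$, and satisfy $[L_n,x_m]=-mx_{m+n}$ \cite[Chapter 12]{kac}.

(iv) $V(0)$ is a vertex algebra, and $V(\lambda)$ is a module over it \cite{frenkel-zhu}. We denote the vertex operators on $V(\lambda)$ by $Y(u,y)$, for $u\in V(0)$.
\end{properties}

Every prime factor of the discriminant of the invariant form on the Chevalley lattice is at most $\max(3,h^\vee)$. Hence, the dual bases in \eqref{eq:sugawara} can be chosen over $R$. Since $2\kappa\in R^\times$, all $L_n$ preserve $V(\lambda)_R$.

\begin{lemma}\label{th:commute}
If $p\nmid n$, then $L_{-n}^p$ commutes with the action of $U_{\bZ}$ on $V(\lambda)_p$.
\end{lemma}

\begin{proof}
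Let $x$ be a root vector. The operators $x_m$ on $V(\lambda)$ commute with each other. Let $\Gamma$ be the $R$-span of all products of their divided powers; it preserves $V(\lambda)_R$. The derivation $D=[L_{-n},\cdot\,]$ satisfies
\begin{equation}
\frac{D^j}{j!}\,x_m=(-n)^j\binom{m/n}{j}x_{m-jn}.
\end{equation}
The coefficient lies in $R$, because $m/n\in R$. Now $\exp(\sigma D)$ is a ring homomorphism, for a formal variable $\sigma$. It therefore sends $x_m^{(k)}$ to the $k$-th divided power of $\exp(\sigma D)x_m$, which belongs to $\Gamma[[\sigma]]$. Taking the coefficient of $\sigma^p$ gives $D^px_m^{(k)}\in p!\,\Gamma$. In characteristic $p$ we have $D^p=[L_{-n}^p,\cdot\,]$. Hence $L_{-n}^p$ commutes with all $x_m^{(k)}$ on $V(\lambda)_p$, and these include the generators of $U_{\bZ}$.
\end{proof}

Consequently, the vectors in Theorem \ref{th:singular} are singular. Moreover, $L_{-1}^pv_\lambda$ vanishes in $V(\lambda)_p$ only if $L_{-1}^p$ vanishes on that entire module.

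\subsection{Comparison with the vacuum module}
The next lemma is part of the theory of integral forms of affine vertex algebras \cite{mcrae}. We include the short proof.

\begin{lemma}\label{th:integral-y}
For $u\in V(0)_R$, the coefficients of $Y(u,y)$ preserve $V(\lambda)_R$.
\end{lemma}

\begin{proof}
This holds for $u=\vac$. By Property \ref{th:properties}(i), it suffices to pass from $u$ to $f_i^{(k)}u$. We have
\begin{equation}
Y(f_iu,y)=A\,Y(u,y)+Y(u,y)B.
\end{equation}
Here $A=f_i$ and $B=-f_i$ if $i\neq0$. If $i=0$, then $A$ and $B$ are the parts of $\sum_m(e_\theta)_my^{-m-1}$ with $m<0$ and $m\geq0$, respectively. Left and right multiplication commute, so
\begin{equation}
Y(f_i^{(k)}u,y)=\sum_{j=0}^kA^{(j)}\,Y(u,y)\,B^{(k-j)}.
\end{equation}
Up to sign, the coefficients of $A^{(j)}$ and $B^{(k-j)}$ are sums of products of the divided powers from Property \ref{th:properties}(i). They therefore preserve $V(\lambda)_R$.
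\end{proof}

\begin{proposition}\label{th:vacuum}
Suppose that $L_{-1}^pv_\lambda\neq0$ in $V(\lambda)_p$, for some $\lambda$. Then $L_{-n}^p\vac\neq0$ in $V(0)_p$ for all $n\geq2$.
\end{proposition}

\begin{proof}
We have $Y(L_{-n}u,y)=T_+Y(u,y)+Y(u,y)T_-$, where
\begin{equation}
T_+=\sum_{m\leq-2}\binom{-m-2}{n-2}L_my^{-m-n},\qquad
T_-=\sum_{m\geq-1}\binom{-m-2}{n-2}L_my^{-m-n}.
\end{equation}
Iterating this gives
\begin{equation}\label{eq:binomial}
Y(L_{-n}^p\vac,y)v_\lambda=\sum_{j=0}^p\binom pjT_+^jT_-^{p-j}v_\lambda\equiv T_+^pv_\lambda+T_-^pv_\lambda\pmod p.
\end{equation}
Consider the component of degree $p$. The term $T_+^pv_\lambda$ has none, since each factor raises the degree by at least $2$. In $T_-^pv_\lambda$, one has to choose $L_{-1}$ from each factor. The degree $p$ component of \eqref{eq:binomial} is therefore $\pm y^{p(1-n)}L_{-1}^pv_\lambda$, which is nonzero mod $p$. By Lemma \ref{th:integral-y}, $L_{-n}^p\vac$ cannot lie in $pV(0)_R$.
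\end{proof}

\section{$P$-curvature}\label{sec:p-curvature}
This section uses no representation theory. Its result, Lemma \ref{th:hypergeometric}, is a form of one direction of Katz' criterion for hypergeometric equations \cite[Section 6]{katz72}. We prove it directly, in the normalization that will occur later.

Let $\nabla$ be a connection in direction $\partial_z$ on a finite-dimensional vector space over $\bF_p(z)$. Its $p$-curvature is the $p$-th iterate $\nabla^p$, which is $\bF_p(z)$-linear. By Cartier's theorem \cite[Theorem 5.1]{katz70}, if $\nabla^p=0$ then there is a basis of horizontal vectors.

Fix integers $0<b_1,b_2,b_3<p$, and set $z_2=0$, $z_3=1$. Take the two-dimensional space with generators $\epsilon_1,\epsilon_2,\epsilon_3$ and relation $\epsilon_1+\epsilon_2+\epsilon_3=0$. Define a connection on it by
\begin{equation}\label{eq:hypergeometric}
\nabla\epsilon_j=\frac{b_1\epsilon_j-b_j\epsilon_1}{z-z_j},\qquad j=2,3.
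\end{equation}

\begin{lemma}\label{th:hypergeometric}
If $b=b_1+b_2+b_3$ satisfies $p<b<2p$, then the $p$-curvature of \eqref{eq:hypergeometric} is nonzero.
\end{lemma}

\begin{proof}
Suppose otherwise. The functionals dual to a horizontal basis, evaluated on $\epsilon_2$ and $\epsilon_3$, give two solutions of
\begin{equation}\label{eq:system}
zI_2'=(b_1+b_2)I_2+b_2I_3,\qquad (z-1)I_3'=(b_1+b_3)I_3+b_3I_2,
\end{equation}
which are linearly independent over $\bF_p((z))$. Since $b_2\neq0$ in $\bF_p$, the first equation determines $I_3$ from $I_2$. Write $I_2=\sum_nu_nz^n\in\bF_p((z))$. Eliminating $I_3$ yields
\begin{equation}\label{eq:recursion}
(n+1)(n+1-b_1-b_2)\,u_{n+1}=(n-b_1)(n-b)\,u_n.
\end{equation}
Hence, the order of a nonzero $I_2$ at $z=0$ is congruent to $0$ or to $b_1+b_2$ mod $p$. We claim that only one residue class occurs. This is clear if $b_1+b_2=p$. In the other two cases, we use the fact that solutions may be multiplied by powers of $z^p$.

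Let $b_1+b_2<p$, and suppose that $I_2$ has order $b_1+b_2$. For $b_1+b_2\leq n\leq p-1$, we have $0<n-b_1<p$ and $-p<n-b<0$. By induction, the right side of \eqref{eq:recursion} is nonzero throughout this range. But the left side vanishes for $n=p-1$. So the class of $b_1+b_2$ does not occur.

Let $b_1+b_2>p$, and suppose that $I_2$ has order $0$. For $0\leq n\leq b_1+b_2-p-1$, we have $-p<n-b_1<0$ and $-2p<n-b<-p$. Again the right side of \eqref{eq:recursion} is nonzero throughout, while the left side vanishes at the last value of $n$. So the class of $0$ does not occur.

Now take two nonzero solutions $I$ and $\tilde I$. By the claim, subtracting a suitable $cz^{pj}I$ from $\tilde I$ raises the order of $\tilde I_2$. Repeating this shows that $\tilde I\in\bF_p((z^p))I$, which contradicts linear independence.
\end{proof}

\section{Applications to Weyl modules}\label{sec:apply}
We now relate $L_{-1}^p$ to the connection from Section \ref{sec:p-curvature}. In characteristic zero, the construction of the KZ connection on coinvariants is classical \cite{tuy,beauville}. We go through it in order to keep track of the lattices.

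\subsection{Coinvariants}
Take the data of Theorem \ref{th:singular}. Set
\begin{equation}
\lambda_1=\lambda,\quad\lambda_2=a_2\omega,\quad\lambda_3=a_3\omega,\qquad
\mu=\lambda_1+\lambda_2+\lambda_3-\alpha .
\end{equation}
Put $k_j=\langle\lambda_j,\theta^\vee\rangle$, so that $k=k_1+k_2+k_3$. Let $E_j$ be the irreducible $\g$-module with highest weight $\lambda_j$ and highest weight vector $v_j$, and let $E_{j,R}$ be its Weyl lattice. Write
\begin{equation}
W=E_2\otimes E_3,\qquad E=E_1\otimes W,
\end{equation}
with the tensor product lattices $W_R$ and $E_R$. Let $\bar E$ be the quotient of $E$ by all isotypic components except that of highest weight $\mu$, and let $\bar E_R$ be the image of $E_R$. Finally, put
\begin{equation}
\cO=R[z,z^{-1},(z-1)^{-1}],\qquad y_j=(z_j-z)^{-1}\in\cO\quad(j=2,3).
\end{equation}
Tensor products with $\cO$ are taken over $R$.

The Lie algebra $\g[t^{-1}]$ acts $\cO$-linearly on $\tilde V(\lambda)\otimes W\otimes\cO$. Namely, $xt^{-m}$ acts by
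\begin{equation}\label{eq:action}
X_m=x_{-m}+y_2^m\,x^{[2]}+y_3^m\,x^{[3]},\qquad m\geq0,
\end{equation}
where $x^{[j]}$ is the action on $E_j$. As a module over $U(t^{-1}\g[t^{-1}])$, our space is freely generated by $E\otimes\cO$. That subspace is therefore identified with the coinvariants. Passing further to $\bar E$ gives an $\cO$-linear map
\begin{equation}
\Phi:\tilde V(\lambda)\otimes W\otimes\cO\longrightarrow\bar E\otimes\cO.
\end{equation}
It restricts to the projection on $E\otimes\cO$, and satisfies
\begin{equation}\label{eq:ward}
\Phi X_0=x\,\Phi,\qquad\Phi X_m=0\quad\text{for }m>0.
\end{equation}

\begin{lemma}\label{th:descends}
$\Phi$ descends to $V(\lambda)\otimes W\otimes\cO$.
\end{lemma}

\begin{proof}
By \eqref{eq:ward}, the vectors $u\in\tilde V(\lambda)$ with $\Phi(u\otimes W)=0$ form a $\g[t^{-1}]$-submodule. In view of Property \ref{th:properties}(ii), we only have to show that it contains $f_0^sv_\lambda$, where $s=\ell+1-k_1$. For $w\in W$,
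\begin{equation}\label{eq:null}
\Phi(f_0^sv_\lambda\otimes w)=(-1)^s\,\Phi\big(v_\lambda\otimes(y_2e_\theta^{[2]}+y_3e_\theta^{[3]})^sw\big).
\end{equation}
The eigenvalues of $\theta^\vee$ on $W$ are at least $-k_2-k_3$. So the vector on the right of \eqref{eq:null} involves only eigenvalues which are at least
\[
k_1+2s-k_2-k_3=2\ell+2-k.
\]
The largest eigenvalue on $\bar E$ is $\langle\mu,\theta^\vee\rangle=k-\langle\alpha,\theta^\vee\rangle$. This is smaller by \eqref{eq:level}, hence \eqref{eq:null} vanishes.
\end{proof}

\begin{lemma}\label{th:integral-phi}
$\Phi(V(\lambda)_R\otimes W_R\otimes\cO)=\bar E_R\otimes\cO$.
\end{lemma}

\begin{proof}
The right side is the image of the degree zero part. For the other inclusion, call $u\in V(\lambda)$ integral if $\Phi(u\otimes W_R)\subset\bar E_R\otimes\cO$. The vector $v_\lambda$ is integral. By Property \ref{th:properties}(i), it is enough to show that each $f_i^{(q)}$ preserves integrality.

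Write the operator \eqref{eq:action} associated to $f_i$ as $X=f_i+B$. Thus $B=f_i^{[2]}+f_i^{[3]}$ for $i\neq0$, and $B=y_2e_\theta^{[2]}+y_3e_\theta^{[3]}$ for $i=0$. In both cases, the divided powers of $B$ preserve $W_R\otimes\cO$. Since $X$ and $B$ commute,
\begin{equation}\label{eq:move}
f_i^{(q)}u\otimes w=\sum_{j=0}^q(-1)^jX^{(q-j)}\big(u\otimes B^{(j)}w\big).
\end{equation}
For $i\neq0$, \eqref{eq:ward} gives $\Phi X^{(q-j)}=f_i^{(q-j)}\Phi$, and $f_i^{(q-j)}$ preserves $\bar E_R$. For $i=0$, it shows that $\Phi$ kills the terms of \eqref{eq:move} with $j<q$. In either case, if $u$ is integral then so is $f_i^{(q)}u$.
\end{proof}

\subsection{The singular vectors}\label{subsec:singular}
Let $\Omega_{1j}=\sum_a(x^a)^{[1]}(\bar x^a)^{[j]}$. These operators commute with $\g$ and preserve $E_R$, hence act on $\bar E_R$. The KZ connection on $\bar E_R\otimes\cO$ is
\begin{equation}\label{eq:kz}
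\nabla_{KZ}=\partial_z+\frac1\kappa\sum_{j=2,3}\frac{\Omega_{1j}}{z-z_j}.
\end{equation}

\begin{proposition}\label{th:p-curvature}
For $v\in E_{1,R}$ and $w\in W_R$,
\begin{equation}\label{eq:p-curvature}
\nabla_{KZ}^p\,\Phi(v\otimes w)=\Phi(L_{-1}^pv\otimes w).
\end{equation}
In particular, if $L_{-1}^p$ is zero on $V(\lambda)_p$, then the mod $p$ reduction of \eqref{eq:kz} has zero $p$-curvature.
\end{proposition}

\begin{proof}
We have $\partial_zy_j^m=my_j^{m+1}$ and $[L_{-1},x_{-m}]=mx_{-m-1}$. Therefore
\begin{equation}
[\partial_z+L_{-1},X_m]=mX_{m+1},
\end{equation}
so $\partial_z+L_{-1}$ induces a connection on the coinvariants. For $v\in E_1$, \eqref{eq:sugawara} reduces to $L_{-1}v=\kappa^{-1}\sum_ax^a_{-1}\bar x^a_0v$. In the coinvariants, we then have
\begin{equation}
L_{-1}v\otimes w=-\frac1\kappa\sum_{j=2,3}y_j\Omega_{1j}(v\otimes w).
\end{equation}
Thus $\Phi\circ(\partial_z+L_{-1})=\nabla_{KZ}\circ\Phi$. Applying this $p$ times to the $z$-independent vector $v\otimes w$ gives \eqref{eq:p-curvature}. The last statement follows from that and Lemma \ref{th:integral-phi}, because the $p$-curvature is $\cO$-linear.
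\end{proof}

\begin{proof}[Proof of Theorem \ref{th:singular}]
By Lemma \ref{th:commute} and Propositions \ref{th:vacuum} and \ref{th:p-curvature}, it suffices to show that \eqref{eq:kz} has nonzero $p$-curvature. We will do this on the weight space of weight $\mu$.

In $E_R$, that weight space has the basis
\[
\epsilon_j=f_\alpha^{[j]}(v_1\otimes v_2\otimes v_3),\qquad j=1,2,3.
\]
The only component of $E$ whose highest weight lies above $\mu$ is the one generated by $v_1\otimes v_2\otimes v_3$. It meets our weight space in the span of $\epsilon_1+\epsilon_2+\epsilon_3$. Hence, the $\mu$-weight space of $\bar E_R$ is generated by the $\epsilon_j$, subject to the single relation that their sum is zero.

Set $d=(\alpha,\alpha)/2=\kappa/N$. Only the Cartan subalgebra and the roots $\pm\alpha$ contribute to the action of $\Omega_{1j}$ on the $\epsilon_i$. For $\{i,j\}=\{2,3\}$, one gets
\begin{equation}\label{eq:casimir}
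\begin{aligned}
&\Omega_{1j}\epsilon_j=(\lambda_1,\lambda_j)\epsilon_j+d\,(a_j\epsilon_1-a_1\epsilon_j),\\
&\Omega_{1j}\epsilon_i=(\lambda_1,\lambda_j)\epsilon_i.
\end{aligned}
\end{equation}
The numbers $(\lambda_1,\lambda_j)/\kappa$ lie in $R$, hence are congruent to integers $c_j$ mod $p$. After reduction mod $p$, conjugating by $\prod_j(z-z_j)^{c_j}$ removes the scalar terms in \eqref{eq:casimir} from the connection, without changing the $p$-curvature. What remains is \eqref{eq:hypergeometric}, with
\begin{equation}\label{eq:b}
b_j\equiv-a_j/N\pmod p.
\end{equation}

It remains to check the hypothesis of Lemma \ref{th:hypergeometric}. From \eqref{eq:level},
\begin{equation}
a_1+a_2+a_3\leq k\leq\ell+1<\kappa\leq\min(N,p).
\end{equation}
In particular, $[ra_j]\neq0$. Because $pr\equiv1$ mod $N$, the numbers
\begin{equation}
b_j=\frac{p\,[ra_j]-a_j}{N}
\end{equation}
are integers. They satisfy \eqref{eq:b} and $0<b_j<p$. Finally, \eqref{eq:residues} gives
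\begin{equation}
p<\frac{p(N+1)-(a_1+a_2+a_3)}{N}\leq b_1+b_2+b_3<2p.
\end{equation}
Lemma \ref{th:hypergeometric} now shows that the $p$-curvature is nonzero.
\end{proof}

\subsection{Choosing the weights}\label{subsec:weights}
To derive the remaining results, we need small solutions of \eqref{eq:residues}.

\begin{lemma}\label{th:choice}
Let $r$ be a unit mod $N$ with $r\not\equiv\pm1$, and let $0<a_1<N$. Then there are $a_2,a_3>0$ which satisfy \eqref{eq:residues} and
\[
a_2+a_3\leq(N+1)/2.
\]
If $a_1=1$, one can achieve $a_2+a_3\leq(N-1)/2$.
\end{lemma}

\begin{proof}
The existence of $r$ implies $N\geq5$. As long as $0<a_j<N$, replacing $r$ by $-r$ changes the sum $S$ in \eqref{eq:residues} to $3N-S$, which does not affect the condition. We may therefore assume that $2\leq r<N/2$.

Put $x=[ra_1]$, so $0<x<N$. Let $s\geq2$ be minimal such that $x+sr>N$, and take $a_2=1$, $a_3=s-1$. If $s=2$, then $S=x+2r$ lies strictly between $N$ and $2N$, and both bounds hold because $N\geq5$.

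If $s>2$, minimality says that $x+(s-1)r\leq N$. Then $[ra_3]=(s-1)r$, so $S=x+sr$ satisfies $N<S\leq N+r<2N$. We also get $2(s-1)\leq N-1$, which is the first bound. If $a_1=1$, then $x=r$ and $sr\leq N$. Since $r$ does not divide $N$, this gives $2s\leq N-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sl2}]
Here $N=\kappa=\ell+2$, and the assumption on $p$ forces $\ell\geq3$. Condition \eqref{eq:level} amounts to $a_1+a_2+a_3\leq\ell+1$. Take $\lambda=a_1\omega$ with $1\leq a_1\leq\ell/2$. Lemma \ref{th:choice} provides a solution of \eqref{eq:residues} with
\[
a_1+a_2+a_3\leq\frac\ell2+\frac{\ell+3}2<\ell+2.
\]
By Theorem \ref{th:singular}, $V(a_1\omega)_p$ and $V(0)_p$ are reducible. The diagram automorphism of $\widehat{\mathfrak{sl}}_2$ preserves $U_{\bZ}$ and exchanges $V(a\omega)$ with $V((\ell-a)\omega)$. That takes care of the other highest weights.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:general}]
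In both parts, we will apply Theorem \ref{th:singular}(ii) with $\lambda=\omega$. It gives nonzero singular vectors in infinitely many degrees. The submodules they generate have pairwise distinct graded simple quotients, so $V(0)_p$ has infinite length.

(i) Take $a_2=a_3=1$, so $k=3\langle\omega,\theta^\vee\rangle$. In types $A$ and $E_8$, let $\alpha$ be joined to the affine node; then $k=3$ and $k=6$, respectively. In the other types, choose $\alpha$ with $\langle\omega,\theta^\vee\rangle=1$. It can be taken to be long, except in types $F_4$ and $G_2$. In each case, \eqref{eq:level} holds for $\ell\geq\ell_0$. We have $N\geq21$ in types $F_4$ and $G_2$, and $N=\kappa$ otherwise. So $N\geq5$ and $N\notin\{6,10\}$.

Condition \eqref{eq:residues} now reads $N/3<[r]<2N/3$. There is a unit mod $N$ in that range: take $(N-1)/2$ if $N$ is odd, $N/2-1$ if $N\equiv0$ mod $4$, and $N/2-2$ if $N\equiv2$ mod $4$. By Dirichlet's theorem, the primes inverse to that unit have positive density.

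(ii) Choose a long root $\alpha$ with $\langle\omega,\theta^\vee\rangle=1$, so $N=\kappa$. Lemma \ref{th:choice}, for $a_1=1$, gives a solution of \eqref{eq:residues} with
\[
k=1+a_2+a_3\leq(\kappa+1)/2\leq\ell.
\]
Therefore \eqref{eq:level} holds as well.
\end{proof}

\begin{proof}[Proof of Corollary \ref{th:hecke}]
Take $\g=\mathfrak{sl}_e$, so $h^\vee=e$. By the categorification theorem \cite{ariki,grojnowski} (see also \cite{bk09}), the sum over $n$ of the Grothendieck groups of projective $\mathcal H_n$-modules is isomorphic to $V(0)_{\bZ}$. The Cartan pairing corresponds to the Shapovalov form, and $\mathcal H_n$ accounts for the weight spaces which lie below the highest weight by a sum of $n$ simple roots.

As in the proof of Theorem \ref{th:general}(ii), $L_{-2}^p\vac$ is a nonzero singular vector mod $p$. Being singular, it is orthogonal to all monomials from Property \ref{th:properties}(i), so it lies in the radical of the Shapovalov form on $V(0)_p$. Its weight lies below the highest one by $2p$ times the null root, which is a sum of $2ep$ simple roots. Hence the Cartan matrix of $\mathcal H_{2ep}$ is singular mod $p$.
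\end{proof}

\begin{thebibliography}{99}
\bibitem{ariki} S.~Ariki. On the decomposition numbers of the Hecke algebra of $G(m,1,n)$. \emph{J. Math. Kyoto Univ.} 36 (1996).
\bibitem{beauville} A.~Beauville. Conformal blocks, fusion rules and the Verlinde formula. \emph{Israel Math. Conf. Proc.} 9 (1996).
\bibitem{bk02} J.~Brundan and A.~Kleshchev. Cartan determinants and Shapovalov forms. \emph{Math. Ann.} 324 (2002).
\bibitem{bk09} J.~Brundan and A.~Kleshchev. Graded decomposition numbers for cyclotomic Hecke algebras. \emph{Adv. Math.} 222 (2009).
\bibitem{chari-jing} V.~Chari and N.~Jing. Realization of level one representations of $U_q(\hat\g)$ at a root of unity. \emph{Duke Math. J.} 108 (2001).
\bibitem{dkk} C.~De Concini, V.~Kac, and D.~Kazhdan. Boson-fermion correspondence over $\bZ$. In \emph{Infinite-dimensional Lie algebras and groups}, World Scientific, 1989.
\bibitem{ev} P.~Etingof and A.~Varchenko. $p$-curvature of periodic pencils of flat connections. Preprint arXiv:2401.05652.
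\bibitem{frenkel-zhu} I.~Frenkel and Y.~Zhu. Vertex operator algebras associated to representations of affine and Virasoro algebras. \emph{Duke Math. J.} 66 (1992).
\bibitem{garland} H.~Garland. The arithmetic theory of loop algebras. \emph{J. Algebra} 53 (1978).
\bibitem{grojnowski} I.~Grojnowski. Affine $\mathfrak{sl}_p$ controls the representation theory of the symmetric group and related Hecke algebras. Preprint arXiv:math/9907129.
\bibitem{jlm} X.~Jiao, H.~Li, and Q.~Mu. Modular Virasoro vertex algebras and affine vertex algebras. \emph{J. Algebra} 519 (2019).
\bibitem{kac} V.~Kac. \emph{Infinite dimensional Lie algebras}. Third edition, Cambridge Univ. Press, 1990.
\bibitem{katz70} N.~Katz. Nilpotent connections and the monodromy theorem: applications of a result of Turrittin. \emph{Publ. Math. IH\'ES} 39 (1970).
\bibitem{katz72} N.~Katz. Algebraic solutions of differential equations ($p$-curvature and the Hodge filtration). \emph{Invent. Math.} 18 (1972).
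\bibitem{kz} V.~Knizhnik and A.~Zamolodchikov. Current algebra and Wess--Zumino model in two dimensions. \emph{Nuclear Phys. B} 247 (1984).
\bibitem{lai} C.-J.~Lai. On Weyl modules over affine Lie algebras in prime characteristic. \emph{Transform. Groups} 21 (2016).
\bibitem{mcrae} R.~McRae. On integral forms for vertex algebras associated with affine Lie algebras and lattices. \emph{J. Pure Appl. Algebra} 219 (2015).
\bibitem{sv} V.~Schechtman and A.~Varchenko. Solutions of KZ differential equations modulo $p$. \emph{Ramanujan J.} 48 (2019).
\bibitem{tuy} A.~Tsuchiya, K.~Ueno, and Y.~Yamada. Conformal field theory on universal family of stable curves with gauge symmetries. \emph{Adv. Stud. Pure Math.} 19 (1989).
\end{thebibliography}
\end{document}
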